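# A uniform law of anomalous diffusion for infinite-horizon billiards with narrow corridors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the square periodic Lorentz gas with corridors of small relative width $\varepsilon$. We prove that its mean squared displacement is $4D_{\rm MZ}\,t\,[1+K\varepsilon^{1/3}+\varepsilon\log t+o(\varepsilon^{1/3})]$, where $D_{\rm MZ}$ is the Machta-Zwanzig coefficient and $K$ is an explicit constant between $0.54$ and $0.55$. The estimate holds for the deterministic dynamics and is uniform in time, from the residence time in a cell to beyond the exponentially long times at which the logarithm dominates. It establishes the regime predicted from a Lévy walk model by Cristadoro, Gilbert, Lenci and Sanders, and identifies a leading correction which that model does not contain.

---

Anomalous transport is usually modeled by stochastic processes such as Lévy walks. How accurately these describe an underlying deterministic dynamics is a basic question, for which periodic billiards with infinite horizon are a natural test. Their displacement, divided by $\sqrt{t\log t}$, is asymptotically Gaussian [1–3], and its second moment is expected to carry twice the Gaussian variance [4]. The limit theorem has been sharpened to almost sure statements [5] and extended to small scatterers [6,7]. Lévy walk approximations supply finite-time corrections [8,9].

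The opposite limit, of nearly touching scatterers, is that of the Machta-Zwanzig approximation [10]. Cristadoro *et al.* [11] argued that, with narrow corridors, the mean squared displacement is the sum of a Machta-Zwanzig term and a much weaker logarithmic one. Their derivation replaces the billiard by a Lévy walk and leaves memory effects, such as those studied in [12,13] for finite horizon, uncontrolled. The rigorous results above do not cover this limit, in which the gaps close into cusps.

Here we derive the two-term law for the billiard itself, with an error bound that does not grow with time. No order of the limits of long times and narrow corridors is thus imposed. We also find that the normal term has a relative correction of order $\varepsilon^{1/3}$, where [11] anticipated one of order $\varepsilon$.

The proof separates pairs of gap crossings that are joined by a single flight from all others. The former are counted with an exact form of the adiabatic invariant of a cusp [14,15]. The latter are bounded by a mixing estimate uniform in $\varepsilon$. For this we adapt the inducing of [15], the one-step expansion and standard families of [16], densities of bounded variation [17], and coarse graining in the spirit of [18]. The only dynamical theorem we import is that the collision map of a dispersing billiard with cusps is ergodic [19]. We apply it to the cell bounded by four touching discs.

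## Model

Discs of radius $\rho$ sit at the corners of square cells of side $\ell$. Adjacent discs are separated by a *gap* of width $\delta=\ell-2\rho$, and $\varepsilon=\delta/\ell$. A particle of speed $p_0$ starts from the Liouville measure. As in [11], $\mathbf r=\ell\mathbf n$ is its displacement counted in cells, and
$$
\tau_R=\frac{\pi(\ell^2-\pi\rho^2)}{4p_0\delta},\qquad \tau_F=\frac{\ell}{p_0},\qquad D_{\rm MZ}=\frac{\ell^2}{4\tau_R}.
$$
The Lévy walk prediction is $\langle r^2\rangle_t/(4D_{\rm MZ}t)=1+\varepsilon[\log t+O(1)]$.

We set $\rho=p_0=1$ and take $\delta$ small. The symbols $\lesssim$, $\asymp$ and $O$ involve constants independent of $\delta$, $t$ and all indices. The letters $a$ and $C$ denote small and large constants of this kind.

A collision has a position $s$ on the disc and an angle of reflection $\varphi$. We write $c=\cos\varphi$ and $p=\sin\varphi$. The invariant measure is $d\mu=ds\,dp$. In this normalization the flux through a gap is $2\delta$ in each direction, or $8\delta$ per cell.

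Each crossing of a gap changes $\mathbf n$ by a unit vector $\xi$, and crossings occur at rate $1/\tau_R$. Let $\mathcal C(dT)$ be the average, over the normalized flux, of $\sum_{i\ge1}\xi_0\cdot\xi_i$ times the unit mass at the time $T_i$ of the $i$th later crossing. Expanding the square and using stationarity gives
$$
\frac{\langle r^2\rangle_t}{4D_{\rm MZ}t}=1+2\int_0^t\Big(1-\frac Tt\Big)\mathcal C(dT).\tag{1}
$$

## Narrow gaps

Consider two adjacent discs. No other disc meets their convex hull. A *series* is a maximal run $j=1,\dots,N$ of consecutive collisions on these two discs, and its collisions $1<j<N$ are *interior*.

Let $\alpha_j$ be the angle of the $j$th collision point from the line of centers. Then $x_j=\sin\alpha_j$ is its abscissa along the corridor, the gap being at $x=0$. The tangent from this point to the other disc has length $b_j$, where
$$
b_j^2=\ell\delta+2\ell(1-\cos\alpha_j).
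$$
Let $\tau_j$ be the length of the flight from $j$ to $j+1$. The power of each of its endpoints with respect to the opposite circle is
$$
b_{j+1}^2=\tau_j^2+2\tau_jc_j,\qquad b_j^2=\tau_j^2+2\tau_jc_{j+1}.\tag{2}
$$
Hence $\tau_j\le\min(b_j,b_{j+1})$. Since $b^2\asymp\delta+x^2$, it follows that $b_j\asymp b_{j+1}$. Moreover, $H_j=b_j^2c_j$ obeys exactly
$$
H_{j+1}-H_j=\tfrac12\tau_j\,(b_j^2-b_{j+1}^2).\tag{3}
$$

From a collision point, the other disc is seen within a half-angle $\pi/2-\arctan b$, about a direction at angle $O(b)$ from the normal. Therefore
$$
c\gtrsim b\ \text{ at interior collisions},\qquad c\lesssim b\ \text{ at the first and last}.\tag{4}
$$

Each collision pushes the velocity component $v_x$ away from the gap by $2c|x|$. Thus a series crosses the gap at most once, and $b_j$ decreases to a minimum $b_*$ and then increases. By (3), $H_j\le H_*\le b_*^2$, the star denoting values at that minimum. With (4) and $b_j\asymp b_{j+1}$, this gives
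$$
b_j^3\lesssim b_*^2\quad\text{for all }j.\tag{5}
$$

Suppose a flight crosses the gap and has an endpoint on one of its discs. It lies beyond the tangent at that endpoint, so $(1+\delta)\cos\alpha\ge1$ there. The corresponding series has $b_*^2\lesssim\delta$ and stays within $O(\delta^{1/3})$ of the gap.

We call the flights before and after this series the *entry* and *exit flights* of the crossing. If there is no such series, both are the crossing flight itself. By (4) and (5), they lie on lines whose ordinate $y$ at the gap and angle $\theta$ with the corridor satisfy
$$
|y|\lesssim\delta^{2/3},\qquad|\theta|\lesssim\delta^{1/3}.\tag{6}
$$

Between two crossings the particle must leave the neighborhood of the first gap. Crossings are thus separated by times $\gtrsim1$, and $|\mathcal C|$ has bounded mass on unit intervals. Also, the exit flight of a crossing never comes after the entry flight of a later one. We call the pair *direct* if these two flights coincide, and *indirect* otherwise.

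## Parameter values

For $t\ge\tau_F$, direct pairs contribute to the right-hand side of (1) the amount
$$
\kappa(\varepsilon)+\varepsilon\log(t/\tau_F)+O(\delta^{2/3}+1/t),\tag{7}
$$
where $\kappa$ does not depend on $t$ and
$$
\lim_{\varepsilon\to0}\frac{\kappa(\varepsilon)}{\varepsilon^{1/3}}=K=(2\gamma^2)^{-2/3}.\tag{8}
$$
Here $\gamma=\lim_j\hat x_j^2\hat c_j$, with $\hat x_1=\hat c_1=1$ and
$$
\hat c_{j+1}=\sqrt{\hat c_j^2+4\hat c_j\hat x_j+2\hat x_j^2},\qquad \hat x_{j+1}=\hat c_{j+1}-\hat c_j-\hat x_j.\tag{9}
$$

We first prove (7). The crossings of a direct pair occur in the same corridor and direction, some $k$ cells apart. Let $m_k$ be the flux of such pairs through a given gap in a given direction. Let $q_k$ be the part with no collision between the two crossings.

Every segment joining two gaps of a corridor is unobstructed. The crossed-strings formula therefore gives
$$
q_k=2\big(\sqrt{k^2\ell^2+\delta^2}-k\ell\big)=\frac{\delta^2}{k\ell}+O(\delta^4/k^3).
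$$
These pairs take time $k\ell+O(\delta^2/k)$. Their total, weighted as in (1), is $(\delta^2/\ell)\log(t/\ell)+O(\delta^2)$.

For $k\ge3$, a direct pair crosses the $k-1$ intermediate gaps freely, so $q_k\le m_k\le q_{k-2}$. By telescoping, $\sum_{k\ge3}(m_k-q_k)\lesssim\delta^2$. For $k=2$, the line passes through the middle gap and obeys (6), so $m_2\lesssim\delta^{5/3}$.

For $k=1$, the time between the crossings has flux integral $O(\delta)$. Indeed, the flight across the cell takes bounded time, and the rest is spent within $O(\delta^{1/3})$ of a gap, a region of phase-space volume $O(\delta)$. These pairs thus contribute $m_1+O(\delta/t)$. Multiplying by $2/(2\delta)$ gives (7), with $\kappa=m_1/\delta$.

To prove (8), note that a line counted in $m_1$ has ordinates $O(\delta^{2/3})$ at both gaps, and hence $\theta=O(\delta^{2/3})$. Consider such a line approaching a gap, with $|y|/\delta^{2/3}$ tending to a positive limit. Its first collision has $|x_1|\sim c_1\sim\sqrt{2|y|}$.

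For each fixed $j$ we have $b_j^2\sim2x_j^2$ and $\tau_j\sim|x_j|-|x_{j+1}|$. Equations (2) then show that $(|x_j|,c_j)/\sqrt{2|y|}$ converges to the solution of (9). In that recursion $\hat x_j$ decreases, and (3) becomes
$$
\hat x_{j+1}^2\hat c_{j+1}-\hat x_j^2\hat c_j=\tfrac12(\hat x_j-\hat x_{j+1})(\hat x_j^2-\hat x_{j+1}^2).\tag{10}
$$
So $\gamma$ is finite, which forces $\hat x_j\to0$. Summing (3) gives $0\le H_*-H_j\le b_j^3/2$ before the minimum. Letting $\delta\to0$ and then $j\to\infty$, we obtain
$$
H_*\sim2\gamma(2|y|)^{3/2}.
$$

There are now two possibilities.

- If the particle turns back, $v_x$ changes sign at the minimum. Then $c_*\to1$ and $H_*\ge\ell\delta(1-o(1))$.
- If it crosses, $b_*^2\lesssim\delta$, and so $c_*\gtrsim1$. By (2) the crossing flight has length $O(\delta)$, whence $H_*\le b_*^2=\ell\delta(1+o(1))$.

The asymptotic threshold for crossing is therefore $|y|=y_*=\frac12(\delta/\gamma)^{2/3}$. By time reversal it applies at both gaps. The measure on lines is asymptotically $dy_0\,dy_1/\ell$ in terms of the two ordinates, so dominated convergence gives $m_1\sim4y_*^2/\ell$. This is (8).

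The first terms of (9) give $\hat x_4^2\hat c_4\approx1.1119$. The differences $\hat x_j-\hat x_{j+1}$ decrease, by (2), so the remaining increments (10) total at most $(\hat x_4-\hat x_5)\hat x_4^2/2<0.005$. Hence $0.54<K<0.55$.

## Anomalous diffusion

Our main result is that indirect pairs affect none of the terms in (7).

**Theorem.** *There are $\varepsilon_0>0$ and $C$ such that, for all $0<\varepsilon\le\varepsilon_0$ and all $t\ge\tau_F$,*
$$
\left|\frac{\langle r^2\rangle_t}{4D_{\rm MZ}t}-1-\kappa(\varepsilon)-\varepsilon\log\frac t{\tau_F}\right|\le C\Big(\varepsilon^{2/5}+\frac{\tau_F}t\Big),\tag{11}
$$
*where $\kappa(\varepsilon)\sim K\varepsilon^{1/3}$.*

For $t\ge\tau_R$ the error is $O(\varepsilon^{2/5})$. The true displacement differs from $\mathbf r$ by at most $\sqrt2\,\ell$, so the triangle inequality in $L^2$ extends (11) to it for $t\ge\tau_R/\varepsilon$.

The theorem follows from one estimate on the indirect part of $\mathcal C$. There is a $z_0>0$ independent of $\delta$ such that
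$$
\Big|\int e^{-zT}\mathcal C_{\rm ind}(dT)\Big|\lesssim\delta^{2/5}\qquad(\operatorname{Re}z>0,\ |z|\le z_0).\tag{12}
$$

Indeed, $(t-|T|)_+$ has the Fourier transform $(2-2\cos\omega t)/\omega^2\ge0$, of integral $2\pi t$. Split this transform with a smooth cutoff $\psi$, supported in $|\omega|<z_0$ and equal to $1$ near $0$. By (12), with $\operatorname{Re}z\downarrow0$, the low frequencies contribute $O(t\delta^{2/5})$ to $\int(t-T)_+\,\mathcal C_{\rm ind}(dT)$.

The high-frequency part is $2G(T)-G(T-t)-G(T+t)$, where $G$ has transform $(1-\psi)/\omega^2$. This function is bounded, rapidly decaying and independent of $t$, so it contributes $O(1)$. Together with (1) and (7), this gives (11). The next four sections prove (12).

## Wave fronts

A *front* is a smooth diverging family of rays, parametrized by their direction $\theta$. Its focus lies a distance $R\ge0$ behind the current point and moves along the ray at a rate $\sigma$ as $\theta$ varies. We require $|\sigma|\le1$. Pencils of rays through a point have $\sigma=0$.

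On arrival at a disc, $|p|$ is the distance from the ray to the center, and $dp/d\theta=R+c$, $d^2p/d\theta^2=-\sigma-p$. Reflection conserves $p$ and gives $\theta^+=\theta+\pi-2\arcsin p$. Differentiating,
$$
\Big|\frac{d\theta^+}{d\theta}\Big|=\lambda=1+\frac{2R}c,\qquad R^+=\frac R\lambda,\qquad
\sigma^+=-\frac\sigma{\lambda^3}-\frac{3p}4\,\frac{(\lambda-1)^2(\lambda+1)}{\lambda^3}.
$$
Since $(\lambda-1)^2(\lambda+1)\le\lambda^3-1$, the bound $|\sigma|\le1$ is preserved. The same formulas give $|ds/d\theta^+|\le\frac12$ and $\frac12\le|d\varphi/d\theta^+|\le1$. They show that $c$ and $c+2R$ are uniformly Lipschitz in $\theta^+$. Hence
$$
\Big|\frac{d(1/\lambda)}{d\theta^+}\Big|\lesssim\frac1{c+2R},\qquad\Big|\frac{d\log\lambda}{d\theta^+}\Big|\lesssim\frac1c.\tag{13}
$$

A *family* $U$ is a superposition of measures $w(\theta)\,d\theta$ on fronts, with total mass $|U|$. Let $Z(U)$ be the corresponding superposition of $\frac12\operatorname{Var}w$, with $w$ extended by zero. For fronts leaving a disc, put
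$$
Z^\sharp(U)=Z(U)+\int c^{-3/2}\,dU.
$$
By decomposing $w$ into level sets, it suffices to prove bounds for $w=1$ on an interval, where $Z=1$. After several collisions, a piece with a fixed itinerary has density $u=\prod\lambda_j^{-1}$ in its final angle, and $Z\le\inf u+\int|du|$.

By (13), a piece arriving at a disc with $R\ge R_0$ and $c\le c_0$ leaves it with
$$
Z^\sharp\lesssim c_0^{1/2}/R_0.\tag{14}
$$
A flight to a disc $k>3$ cells away runs along a corridor at angle $O(\delta/k)$, and so ends with $c\lesssim(\delta/k)^{1/2}$. There are boundedly many such discs for each $k$. Together they receive $Z^\sharp\lesssim\delta^{1/4}\sum_k k^{-5/4}$.

Next, follow a front from a collision $j=1$ to the last collision $N$ of its series with an adjacent disc. With $\beta=\min(\tau_1,b_1,\dots,b_N)$, we claim that
$$
Z_{\rm out}\lesssim Z+\int\beta^{-1}\,dU.\tag{15}
$$

Take $w=1$ on an interval $I_2$ of rays that hit the other disc. The rays of a front do not cross, so the sets $I_n$ of rays with $N\ge n$ are nested intervals. The outgoing pieces are the components of $I_N\setminus I_{N+1}$.

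First, $R_j^+\gtrsim\beta$ for $1<j<N$. This holds for $j=2$, because $R_2\ge\tau_1$ and $c_2\gtrsim\beta$. At later interior collisions, (2) and (4) give $\tau_{j-1}c_j\gtrsim\beta^2$. So $x=a\beta$ satisfies $2x(\tau_{j-1}+x)\le\tau_{j-1}c_j$. Since
$$
\frac1{R_j^+}=\frac2{c_j}+\frac1{\tau_{j-1}+R_{j-1}^+},
$$
the bound $R^+\ge x$ propagates. In particular $R_N\gtrsim\beta$.

Let $\Lambda_j=\lambda_2\cdots\lambda_j$. Then $\Lambda_j/c_j=(\Lambda_j-\Lambda_{j-1})/(2R_j^+)$, so $\sum_{1<j<N}\Lambda_j/(c_j\Lambda_N)\lesssim1/\beta$ by telescoping. Write $u=c_N\tilde u$ and use the final angle $\theta_N$ as parameter. By (13),
$$
\tilde u\lesssim1/\beta,\qquad|(\log\tilde u)'|\lesssim1/\beta,\qquad|u'|\lesssim\tilde u+u/\beta.
$$
Also, $\beta$ is Lipschitz in $\theta_N$, since all the collision points are.

An end of a piece is of one of three kinds: it has $c_N=0$; or it borders $I_{N+1}$, so that $c_N\gtrsim\beta$; or it is an end of $I_2$. At most two pieces, which we call exceptional, have an end of the third kind. Every other piece has an end of the first kind, and so $\inf u=0$.

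Now $c_N$ is at least a constant times the distance to the nearest end. Thus $c_N\gtrsim\beta$, and $\tilde u\lesssim u/\beta$, except within $a\beta$ of an end of the first or third kind. Each such zone contributes $O(1)$ to $\int\tilde u$, which suffices for exceptional pieces.

On any other piece the zone has its full length $a\beta$. There $\tilde u$ and $\beta$ vary by bounded factors and $c_N$ grows linearly, so $\int\tilde u\asymp\int u/\beta$. Summing over pieces, with $u\,|d\theta_N|=|d\theta_1|$, proves (15).

If collision $1$ is the first of its series, then (2), (4) and (5) give $\tau_1\gtrsim b_2$ and $b_*\gtrsim c_1^{3/2}$. In this case (15) becomes
$$
Z_{\rm out}\lesssim Z^\sharp.\tag{16}
$$

## Growth of fronts

Let $Y$ be the set of collisions that are not interior to any series, and $F$ its first-return map. A step of $F$ is one flight, followed by the rest of the series if that flight joins adjacent discs. The map preserves $\mu$, and time reversal conjugates it to $F^{-1}$.

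By (4), both flights adjoining a collision in $Y$ have length $\gtrsim c^2$. Conversely, a collision with small $c$ and an adjoining flight of length $\gtrsim1$ belongs to $Y$.

There is a $\vartheta<1$, independent of $\delta$, such that every family on $Y$ satisfies
$$
Z(F^nU)\lesssim\vartheta^nZ^\sharp(U)+|U|.\tag{17}
$$

To see this, fix a small $b_0$. Call a collision point *deep* with respect to an adjacent disc if $b<b_0$. Call a front *good* if none of its rays goes from a deep point to the corresponding disc. By (5), a series starting at a deep point stays in $b\lesssim b_0^{2/3}$, and so ends on good fronts.

A ray of a good front flies a distance at least $R_0\asymp b_0^2$. Any series it starts has $b_*\gtrsim b_0^{3/2}$. The number of its collisions is bounded in terms of $b_0$, since each interior one changes $v_x$ by $\gtrsim b_*^2$ in the same direction.

Take a good front leaving a disc $A$, with $w=1$ and angular length at most $\eta$. Let $o(1)$ refer to $\eta,\delta\to0$ at fixed $b_0$. The rays that first hit a given disc form an interval, because the region between two of them is too thin to contain a disc.

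Discs more than three cells away receive $Z^\sharp=o(1)$ in total. The other pieces are bounded in number and have angular length $o(1)$ after the collision. Those with $c\le\eta^{1/4}$ throughout have $Z^\sharp=o(1)$, by (14).

At most one piece remains. Indeed, a nearby disc met with $c>\eta^{1/4}$ is met by all lines of the front, and two such discs would be met in the same order by all of them. By (13), this main piece has $Z\le(1+2R_0)^{-1}+o(1)$.

Each piece now falls under one of two cases.

(i) It contains a point that is deep with respect to a disc $B\ne A$. Then $c\lesssim b_0$ and $R\gtrsim1$, so the step ends here. If this is the main piece, it has $Z^\sharp\le Cb_0^{1/2}$ by (14). Its rays that miss $B$ form good fronts. The others become good after one more step. By (16), the total $Z$ is at most $C$ times the $Z^\sharp$ of the piece.

(ii) It contains no such point. It then continues, if at all, by a series with $A$. That series cannot end at a point deep with respect to a third disc. Its last flight would be long and nearly tangent to both discs, contradicting (4) at the preceding interior collision. All outgoing fronts are therefore good.

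In case (ii), a short front loses at most one interval of rays at each of the boundedly many stages. If it loses some but not all, those remaining have a grazing end and carry $Z=o(1)$. The series thus multiplies $Z$ by at most $1+o(1)$.

Choose $b_0$ so that the main piece in case (i) contributes at most $\frac12$, and then take $\eta$ and $\delta$ small. A short good front then yields, after one or two steps, good fronts with total $Z\le\vartheta^2$ for some $\vartheta<1$. The intermediate fronts have bounded total $Z$.

Cutting a family into fronts of length at most $\eta$ adds at most $|U|/\eta$ to $Z$. Let $V_n$ be the $Z$ of the good fronts produced at time $n$, plus $\vartheta^{-1}$ times the $Z$ of those already due at time $n+1$ from two-step moves. Then
$$
V_{n+1}\le\vartheta\,(V_n+|U|/\eta).
$$
This proves (17) for good families. Any front on $Y$ splits into boundedly many parts that are either good or start a series at deep points. Applying (16) to the latter completes the proof.

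## Loss of memory

Let $T_F$ be the duration of a step and, for $\operatorname{Re}z\ge0$ and $|z|\le1$, define
$$
\mathcal Ff=(e^{-zT_F}f)\circ F^{-1},\qquad\mathcal L=\tfrac12(1+\mathcal F),\qquad\langle f,h\rangle=\int fh\,d\mu.
$$
Functions are regarded as living on the $(s,p)$ cylinder, and $\mathcal L$ includes restriction to $Y$. It is a contraction in $L^1$, $L^2$ and $L^\infty$. It preserves the functions that are *odd* under the rotation $s\mapsto s+\pi$.

Call $f$ *unstable* if $f\mu$ is a family on $Y$, with complex $w$, whose fronts satisfy $c^2\lesssim R^+\le c/2$. Fronts produced by $F$ satisfy these inequalities. Let $\|f\|$ be $Z$ plus the supremum of the density obtained on replacing $w$ by $|w|$. *Stable* functions are the time reverses of unstable ones.

Along a front, the duration of any number of steps varies by $\pm p\,ds$ at each of its two ends. It is therefore uniformly Lipschitz in the final angle, and the exponential weight multiplies $Z$ by a bounded factor. So (17) holds for $\mathcal L^n$, with $(1+\vartheta)/2$ in place of $\vartheta$. Since $c^{-3/2}$ is $\mu$-integrable, $\|\mathcal L^nf\|\lesssim\|f\|$. The transpose $\mathcal L^*$ acts in the same way on stable functions.

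We shall prove that, for small $\delta$ and $|z|$, for $f$ odd and unstable and $h$ stable,
$$
|\langle\mathcal L^nf,h\rangle|\lesssim e^{-a\sqrt n}\,\|f\|\,\|h\|.\tag{18}
$$

We need three bounds, valid for any unstable $f$ and stable $h$. For $0<c_0<1$,
$$
\|f1_{c<c_0}\|_1\lesssim c_0Z(f),\qquad|\langle f1_{c\ge c_0},h\rangle|\lesssim c_0^{-C}Z(f)Z(h),\tag{19}
$$
and, for some $\nu>0$ and any translation $v$ of the cylinder,
$$
|\langle f(\cdot+v)-f,h\rangle|\lesssim|v|^\nu\|f\|\,\|h\|.\tag{20}
$$

The first follows from $|d\varphi/d\theta|\ge\frac12$. In the region $c\ge c_0$, unstable fronts are graphs $s=S(p)$ with $1\lesssim S'\lesssim c_0^{-1}$ and $|S''|\lesssim c_0^{-C}$. Stable fronts are graphs $\tilde S$ with slopes of the opposite sign. Passing to unit densities in $p$ multiplies $Z$ by at most $Cc_0^{-C}$. The pairing is then the integral, over pairs of graphs, of $1/|S'-\tilde S'|$ at their intersections. This gives the second bound.

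For (20), discarding $c<c_0$ costs $O(c_0^2\|f\|\|h\|)$. A translation alters the $p$ range of each graph on a set of length $O(|v|)$. These parts carry mass $O(c_0^{-C}|v|Z(f))$ and are paired with the bounded function $h$.

Elsewhere the graph moves by $d=O(c_0^{-C}|v|)$ in $C^1$. The weight of an intersection changes by $O(c_0^{-C}|v|)$, unless the intersection is created or destroyed. That requires one graph to pass within $d$, in the $s$ direction, of an endpoint of the other. The graphs passing this close to a given point have total weight at most $2d$ times the supremum of the density. The total error is thus $O(c_0^2+c_0^{-C}|v|)\|f\|\|h\|$, and optimizing $c_0$ gives (20).

Let $\Pi=\Pi_\zeta$ average over translations in a square of side $\zeta\le1$. Foliate each such square by reflected parallel beams, which are fronts with $R^+=c/2$ and $|\sigma|\le3/4$. Each meets $Y$ in boundedly many intervals, so $Z^\sharp(1_Y\Pi f)\lesssim\zeta^{-2}\|f\|_1$. By (17), for $n\ge n_\zeta=\lceil C\log(2/\zeta)\rceil$,
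$$
Z(\mathcal L^n\Pi f)\lesssim\|f\|_1,\qquad\|\mathcal L^n\Pi f\|\lesssim\|f\|_\infty.\tag{21}
$$

Put $Q=\Pi\mathcal L^M\Pi$, with $M=2n_\zeta+n_0$. We claim that, given $\chi>0$, one can choose $n_0$ and then $\delta$ and $|z|$ small, independently of $\zeta$, so that
$$
\|Qf\|_1\le\chi\|f\|_\infty\quad\text{for odd }f.\tag{22}
$$

Take $|f|,|h|\le1$, and write $\langle Qf,h\rangle=\langle\mathcal L^{n_0}f',h'\rangle$ with $f'=\mathcal L^{n_\zeta}\Pi f$ and $h'=\mathcal L^{*n_\zeta}\Pi h$. By (20) and (21), replacing $f'$ by $\Pi_{\zeta'}f'$ costs $O(\zeta'^\nu)$. Replacing $h'$ by $\Pi_{\zeta''}h'$ then costs $O(\zeta'^{-2}\zeta''^\nu)$. Both bounds are uniform in $n_0$. Fix $\zeta'$ and $\zeta''$ to make them small.

The smoothed functions lie in a fixed compact subset of $L^2$. At $\delta=z=0$, the map $F$ is a first-return map of an ergodic billiard [19]. The spectral theorem then gives $\mathcal L^n\to0$ strongly on odd functions, and hence uniformly on compact sets of them. This fixes $n_0$.

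Almost every finite orbit segment of the limiting billiard is nonsingular and depends continuously on $\delta$. So $\mathcal L^{n_0}$ converges strongly as $\delta,z\to0$, again uniformly on compact sets. This proves (22).

Now split $Q=Q_1+Q_2$ by inserting $1_{c\ge c_0}+1_{c<c_0}$ before the last $n_\zeta$ applications of $\mathcal L$. Both parts preserve oddness. By (19) and (21),
$$
\|Q_1f\|_\infty\le Cc_0^{-C}\|f\|_1,\qquad\|Q_2f\|_1\le Cc_0\|f\|_1,
$$
with $C$ independent of $n_0$. Choosing first $c_0$ and then $\chi$, we obtain $\|Q^2f\|_1\le\frac12\|f\|_1$ for odd $f$.

Finally, set $f_0=f$ and $f_{l+1}=\mathcal L^M\Pi^2f_l$. For $i=\lfloor n/M\rfloor$,
$$
\mathcal L^nf=\mathcal L^{n-iM}f_i+\sum_{l<i}\mathcal L^{n-lM}(1-\Pi^2)f_l.
$$
We have $\|f_i\|_1\lesssim2^{-i/2}\|f\|_1$, and $\|f_l\|\lesssim\|f\|$ by (21). Pairing with $h$ and using (20) bounds the left-hand side of (18) by $C(2^{-i/2}+i\zeta^\nu)\|f\|\|h\|$. The choice $\zeta=e^{-\sqrt n}$ gives (18).

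## Indirect crossings

Say that a crossing has *rank* $k\ge1$ if its exit flight ends on a disc $k$ columns beyond the gap. This collision is nearly grazing and follows a long flight, so it lies in $Y$. Let $E_k$ be the set of these collisions. The map from crossings of rank $k$ to $E_k$ is one-to-one and sends the flux to $\mu$.

On $E_k$, put $f^{(k)}=\xi e^{-zT}$, where $T$ is the time elapsed since the crossing. Define $E_m^*$ and $h^{(m)}$ in the same way from the starts of entry flights and the time until the crossing. The vector functions $f=\sum_kf^{(k)}$ and $h=\sum_mh^{(m)}$ are odd.

In an indirect pair, the end of the exit flight and the start of the entry flight are separated by $j\ge0$ steps of $F$. Hence, for $\operatorname{Re}z>0$,
$$
8\delta\int e^{-zT}\mathcal C_{\rm ind}(dT)=\sum_{j\ge0}\langle\mathcal F^jf,h\rangle=\frac12\sum_{n\ge0}\langle\mathcal L^nf,h\rangle.\tag{23}
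$$
The sums converge absolutely. The second equality uses $\sum_n\binom nj2^{-n}=2$.

We first bound the terms without using cancellations. Cover the lines (6) by pencils with apex $(0,y)$, started in the middle of the next cell. This family has $Z\lesssim\delta^{2/3}$.

The part landing on column $k$ has $R\gtrsim k$ and $c\lesssim\delta^{1/6}k^{-1/2}$. Its mass is $O(\delta/k^2)$. For $k\le2$ this follows from (6). For $k\ge3$, the angle is $O(\delta/k)$, and at each angle the ordinates fill a window of width $O(\delta/k)$.

By (14), $\mu$ on $E_k$ is therefore dominated by a family with $Z^\sharp\lesssim\delta^{3/4}k^{-5/4}$. By (17), its $j$th image has
$$
Z\lesssim(\delta^{3/4}\vartheta^j+\delta)\,k^{-5/4}.
$$

On any front, $E_m^*$ occupies an angle $O(\delta^{2/3}/m)$. Indeed, the ordinate at the gap $m$ columns ahead must satisfy (6), and it changes with $\theta$ at a rate $\gtrsim m$. Since $\sup w\le\frac12\operatorname{Var}w$,
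$$
\mu(E_k\cap F^{-j}E_m^*)\lesssim(\delta^{17/12}\vartheta^j+\delta^{5/3})\,k^{-5/4}m^{-1}.
$$
The left-hand side is also at most $\mu(E_m^*)\lesssim\delta/m^2$. The geometric mean of the two bounds, with weights $24/25$ and $1/25$, gives
$$
\mu(E_k\cap F^{-j}E_m^*)\lesssim(\delta^{7/5}\vartheta^{24j/25}+\delta^{41/25})\,k^{-6/5}m^{-26/25}.\tag{24}
$$

The terms $n<n_1$ of the last sum in (23) form a combination of the $\langle\mathcal F^jf,h\rangle$, $j<n_1$, with coefficients in $[0,1]$. By (24), they contribute $O(\delta^{7/5}+n_1\delta^{41/25})$.

For the other terms, truncate both ranks at $k_0$. By (24), this changes each term by $O(k_0^{-1/25})$. It remains to check that the truncated $f$ is unstable.

Write the flux as a superposition of pencils issuing from points of the gap. If the apex is at distance $d$ from one of the gap's discs, a ray hitting that disc has $(c+2R)^2\ge R^2+2Rc\ge2d$. By (13), this collision produces $Z\lesssim d^{-1/2}$. The rest of the series gives $Z\lesssim d^{-1/2}+\delta^{-1}$, by (15) with $\beta\ge\delta$. The integral over the gap is $O(1)$.

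The exit flight multiplies $Z$ by a bounded factor, by (14). So does the weight $e^{-zT}$, which is Lipschitz in the final angle. The density is at most $k_0$. The truncated $f$, and by time reversal the truncated $h$, thus have norms $O(k_0)$.

Applying (18) and optimizing $k_0$, we find
$$
|\langle\mathcal L^nf,h\rangle|\lesssim k_0^2e^{-a\sqrt n}+k_0^{-1/25}\lesssim e^{-a'\sqrt n}
$$
for some $a'>0$. With $n_1=\lceil C\log^2\delta\rceil$, the terms $n\ge n_1$ sum to $O(\delta^2)$. Altogether, (23) is $O(\delta^{7/5})$. This proves (12), and with it the theorem. ∎

## Conclusions

The Machta-Zwanzig regime of anomalous diffusion is a property of the deterministic billiard. At any fixed small $\varepsilon$, the ratio $\langle r^2\rangle_t/(4t)$ equals $\varepsilon D_{\rm MZ}\log(t/\tau_F)$ plus a bounded term. For all $t\ge\tau_R$, that term is $D_{\rm MZ}[1+K\varepsilon^{1/3}+o(\varepsilon^{1/3})]$. The crossover at $\log t\asymp1/\varepsilon$ is covered as well: when $\varepsilon\log(t/\tau_F)\to\Theta>0$, the ratio $\langle r^2\rangle_t/(4D_{\rm MZ}t)$ tends to $1+\Theta$.

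The correction has the positive sign reported in [11], but it is not linear in $\varepsilon$. Two nearly touching discs collect rays from a window of width $\delta^{2/3}$, much wider than their gap, and release them in a narrow beam aimed at the next gap. The resulting persistence exceeds the logarithmic term as long as $\log t\ll\varepsilon^{-2/3}$.

Our argument gives no numerical value for $\varepsilon_0$, since it uses compactness, and we do not claim that the exponent $2/5$ is optimal.
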